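\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\inner[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Herm}{\mathrm{Herm}}

\title[Sign retrieval for generic group orbits]{Sign retrieval and an uncertainty principle for generic group orbits}
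\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite-dimensional, absolutely irreducible real representation of a group does sign retrieval: for almost every window, the absolute values of the matrix coefficients determine each vector up to sign. This settles the real form of the phase retrieval problem for irreducible group frames, for all groups and in all dimensions. The proof rests on a sharp uncertainty principle, which says that a hyperplane contains at most the fraction $(d-1)/(2d)$ of a generic orbit of a $d$-dimensional, absolutely irreducible representation of a compact group. Among irreducible real representations of complex type we find that sign retrieval fails exactly for the Pauli groups. For complex representations we obtain phase retrieval up to finitely many ambiguities. Further consequences concern localization operators and the short-time Fourier transform on finite abelian groups.
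\end{abstract}

\maketitle

\section{Introduction}

Many transforms in harmonic analysis compare a signal $f$ with the translates of a single window $x$ under a group representation $\pi$. One obtains the matrix coefficient
\begin{equation*}
  V_xf(g)=\inner{f}{\pi(g)x}\quad\text{ for } g\in G,
\end{equation*}
of which the short-time Fourier transform is the standard example. When $\pi$ is irreducible and $x\neq0$, the function $V_xf$ determines $f$. The phase retrieval problem asks whether the window can be chosen so that $|V_xf|$ determines every $f$ up to a scalar of modulus one. On a real vector space this scalar is $\pm1$, and such a window is said to do \textit{sign retrieval}.

For the time-frequency shifts it suffices that $V_xx$ has no zeros, a condition that goes back to Werner's operator version of Wiener's approximation theorem \cite{Werner}. See \cite{Bojarovska} for finite cyclic groups. Li, Juste, Brennan, Cheng and Han \cite{Li} treated all irreducible projective representations of finite abelian groups. Their work led to the question whether irreducibility alone guarantees a suitable window. Positive answers are known for particular families, among them simply connected nilpotent Lie groups and certain $p$-groups \cite{FuhrOussa}, and the affine groups of prime fields \cite{Bartusel}, where sign retrieval is studied as well. The proofs depend on the structure of the group at hand.

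In this paper we answer the question for absolutely irreducible real representations, with no assumption on the group or on the dimension. Over the reals there is a well-known geometric criterion \cite{Balan}, which follows from the identity $\inner{f}{y}^2-\inner{h}{y}^2=\inner{f-h}{y}\inner{f+h}{y}$.

\begin{thm*}[Complement property]
Let $Y\subset\R^d$. The numbers $|\inner{f}{y}|$ for $y\in Y$ determine every $f\in\R^d$ up to sign if and only if $Y$ is not contained in the union of two hyperplanes.
\end{thm*}

A common way to verify this property is to show that $Y$ has at least $2d-1$ elements and \textit{full spark}, meaning that any $d$ of them are linearly independent. Generic Gabor frames over cyclic groups have full spark \cite{Lawrence,Malikiosis:2015}, but Gabor frames over non-cyclic abelian groups never do \cite{Malikiosis:2018}. See \cite{MalikiosisOussa} for other representations. For a general irreducible representation of a finite group, the orthogonality relations only show that a hyperplane contains at most the fraction $1-1/d$ of an orbit. Our first main result lowers this fraction to just below one half when the window is generic. Here $\mu$ is the Haar measure of total mass one.

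\begin{restatable*}[Uncertainty principle for generic windows]{thm}{uncertainty}\label{thm:uncertainty}
Let $G$ be a compact group. Let $\pi$ be an absolutely irreducible orthogonal representation of $G$ on $\K^d=\R^d$, or an irreducible projective unitary representation of $G$ on $\K^d=\C^d$. Then almost every $x\in\K^d$ has the following property: for every subspace $E\subset\K^d$ of dimension $r<d$,
\begin{equation*}
  \mu\{g\in G:\pi(g)x\in E\}\leq\frac{r}{d(d-r+1)}.
\end{equation*}
In particular, for every $f\neq0$,
\begin{equation*}
  \mu\{g\in G:V_xf(g)\neq0\}\geq\frac12+\frac1{2d}.
\end{equation*}
\end{restatable*}

The last bound is attained whenever $d$ is a power of two, see Example \ref{exmp:pauli}. The margin $1/(2d)$ is small, but it prevents two hyperplanes from covering the orbit. After a reduction to compact groups, this gives our second main result.

\begin{restatable*}[Sign retrieval]{thm}{signretrieval}\label{thm:sign}
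Let $\pi:G\to GL(d,\R)$ be an absolutely irreducible representation of an arbitrary group. Then almost every $x\in\R^d$ does sign retrieval: if $f,h\in\R^d$ satisfy
\begin{equation*}
  |\inner{f}{\pi(g)x}|=|\inner{h}{\pi(g)x}|\quad\text{ for all } g\in G,
\end{equation*}
then $f=\pm h$.
\end{restatable*}

Absolute irreducibility means that $\pi$ remains irreducible over $\C$. It cannot be weakened to irreducibility, as the rotations of $\R^2$ by multiples of a right angle show. The operators commuting with an irreducible real representation form a copy of $\R$, $\C$ or $\HH$, and one speaks of real, complex or quaternionic type. Real type is the same as absolute irreducibility. For complex type our bound becomes exactly one half, and a study of the case of equality identifies all the exceptions.

\begin{restatable*}{thm}{complextype}\label{thm:complextype}
Let $\pi$ be an irreducible orthogonal representation of complex type of a compact group $G$. The following are equivalent.
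\begin{enumerate}[(i)]
  \item Some window does sign retrieval.
  \item Almost every window does sign retrieval.
  \item There is $g\in G$ with $\pi(g)^2\notin\{I,-I\}$.
\end{enumerate}
\end{restatable*}

Condition $(iii)$ fails precisely when $\pi(G)$ is a Pauli group. For quaternionic type we obtain a bound and further exceptions, but no classification.

Over the complex numbers the complement property is necessary for phase retrieval but not sufficient \cite{Bandeira}, and we do not settle the complex problem. The uncertainty principle does give a version of it with finite ambiguity, valid for every signal.

\begin{restatable*}{thm}{finiteambiguity}\label{thm:finite}
Let $\pi$ be an irreducible projective unitary representation of a compact group on $\C^d$. For almost every window $x$ and every $f\in\C^d$, the equation $|V_xh|=|V_xf|$ has at most $\binom{2d-2}{d-1}$ solutions $h\in\C^d$ up to a global phase.
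\end{restatable*}

The proofs take place on the operator side. The matrices $\pi(g)$ form a tight frame for a full matrix algebra, and we project this frame onto a tangent space of the set of rank-one matrices. The length of the projection of $\pi(g)$ is known, since $\pi(g)$ is unitary. On the other hand, for a generic window the group elements at which $V_xf$ vanishes are projected into a subspace of only about half the dimension. The latter fact comes from a classical perturbation argument of Flanders \cite{Flanders} and Amitsur \cite{Amitsur}, see also \cite{Bresar}. Flanders' argument is also behind the factor two between commutative and noncommutative rank found by Fortin and Reutenauer \cite{Fortin}.

\subsection{Notations and conventions}
All representations are finite-dimensional, and representations of compact groups are continuous. Finite groups count as compact groups, in which case $\mu$ is the normalized counting measure. Hyperplanes pass through the origin, and ``almost every window'' refers to Lebesgue measure. Vectors are columns and $A^*$ is the conjugate transpose of $A$, so that $u^*x$ is a scalar and $ux^*$ is a matrix of rank at most one. For a real, complex or quaternionic number $a$, we write $|\im a|$ for $|a-\re a|$.

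\section{Preliminaries}

\subsection{Irreducible groups of matrices}\label{sec:matrices}
Our statements about a compact group depend only on its image, since Haar measure is pushed forward to Haar measure. We may therefore assume that $G$ is a closed, irreducible subgroup of the orthogonal group of a real inner product space $V$ of dimension $n$, and write $gx$ for $\pi(g)x$.

We use the standard description of such groups, see \cite[Ch.~II]{Brocker}. There is $\D\in\{\R,\C,\HH\}$, given by the type of the representation, such that $V$ can be identified with $\D^q$, with scalars acting on the right and
\begin{equation*}
  \inner{u}{v}=\re(u^*v).
\end{equation*}
The elements of $G$ are unitary matrices over $\D$, and by the density theorem their real linear span is the simple algebra $\M=M_q(\D)$. We put $e=\dim_\R\D$, so that $n=eq$. Unless otherwise stated, spans, dimensions and orthogonal complements are taken over $\R$.

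\begin{rem}\label{rem:projective}
Irreducible projective unitary representations $\pi$ on $\C^d$ fit into this setting. The matrices $c\,\pi(g)$ with $|c|=1$ form a compact group whose real span is $M_d(\C)$, so $\D=\C$, $q=d$ and $n=2d$. This group and the original one have the same image in the projective unitary group. Hence the measure of the set of group elements that send $x$ into a given complex subspace is the same for both.
\end{rem}

\subsection{The orthogonality relations}
We equip $\M$ with the real inner product $(A,B)=\re\tr(A^*B)$ and its norm $\|\cdot\|$. The identity $\re\tr(AB)=\re\tr(BA)$ holds also over $\HH$. It shows that left and right multiplications by unitary matrices are isometries of $\M$, and that
\begin{equation}\label{eq:coefficient}
  (ux^*,A)=\inner{u}{Ax}\quad\text{ for } u,x\in V,\ A\in\M.
\end{equation}
Schur's orthogonality relations say that $G$ is a tight frame for $\M$. We include the proof to fix the constant.

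\begin{lem}\label{lem:schur}
For $A,B\in\M$ we have
\begin{equation*}
  \int_G(A,g)(B,g)\ d\mu(g)=\frac1n(A,B).
\end{equation*}
In particular, if $P_R$ is the orthogonal projection onto a subspace $R\subset\M$, then
\begin{equation*}
  \int_G\|P_Rg\|^2\ d\mu(g)=\frac{\dim R}{n}.
\end{equation*}
\end{lem}

\begin{proof}
The map $A\mapsto\int_G(A,g)g\ d\mu(g)$ is a symmetric operator on $\M$ that commutes with left and right multiplication by $G$. Since $G$ spans $\M$, each of its eigenspaces is a two-sided ideal. As $\M$ is simple, the operator is multiplication by a real number $\lambda$. Taking traces gives $\lambda eq^2=\int_G\|g\|^2\ d\mu(g)=q$, so $\lambda=1/n$. The second formula follows by summing over an orthonormal basis of $R$.
\end{proof}

\subsection{Generic windows}
The group $G$ is a compact Lie group, so it has finitely many connected components. Let $\mathcal{S}$ be the finite family of all unions of components. If $G$ is finite, then $\mathcal{S}$ consists of all subsets of $G$. Matrix coefficients are real analytic on $G$, which has two consequences.
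\begin{enumerate}[(a)]
  \item For a subspace $E\subset V$, the set $\{g\in G:gx\in E\}$ is the union of a member of $\mathcal{S}$ and a null set.
  \item If the product of two matrix coefficients vanishes on a component, then one of the factors vanishes on that component.
\end{enumerate}
For $S\in\mathcal{S}$ we define
\begin{equation*}
  L_S=\operatorname{span}S\subset\M,\qquad r(S)=\max_{x\in V}\dim(L_Sx).
\end{equation*}
We call a window $x\neq0$ \textit{generic} if $\dim(L_Sx)=r(S)$ for all $S\in\mathcal{S}$. Each of these finitely many conditions holds wherever a suitable minor is non-zero. Hence the non-generic windows lie in the zero set of a non-zero polynomial, and almost every window is generic. Non-zero real multiples of generic windows are generic.

The next lemma is the form of the argument of Flanders and Amitsur that we need.

\begin{lem}\label{lem:perturbation}
Let $x$ be generic and $S\in\mathcal{S}$. If $A\in L_S$ and $Ax=0$, then $AV\subset L_Sx$.
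\end{lem}

\begin{proof}
Let $r=r(S)$, and pick $B_1,\dots,B_r\in L_S$ such that $B_1x,\dots,B_rx$ is a basis of $L_Sx$. For $v\in V$ and real $t\neq0$, the $r+1$ vectors
\begin{equation*}
  B_1(x+tv),\ \dots,\ B_r(x+tv),\quad Av=t^{-1}A(x+tv)
\end{equation*}
belong to $L_S(x+tv)$, which has dimension at most $r$. They are therefore linearly dependent. Letting $t\to0$, we see that $B_1x,\dots,B_rx,Av$ are linearly dependent, so $Av\in L_Sx$.
\end{proof}

\section{An uncertainty principle for generic windows}

All our results come from the following inequality. We record the case of equality for use in Section \ref{sec:complextype}.

\begin{prop}\label{prop:main}
Let $x$ be a generic unit vector, $S\in\mathcal{S}$, and $U$ a set of vectors orthogonal to $L_Sx$. Let $\tau\in\M$ be the orthogonal projection onto the $\D$-linear span of $U$, and let $k$ be the dimension of this span over $\D$. Then
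\begin{equation}\label{eq:main}
  \int_S\left(k+1-|\tau gx|^2\right)d\mu(g)\leq\frac{r(S)}{n}.
\end{equation}
Furthermore, put $\rho=xx^*$ and
\begin{equation}\label{eq:projection}
  P(A)=A\rho+\tau A-\tau A\rho\quad\text{ for } A\in\M.
\end{equation}
Then $P$ is an orthogonal projection on $\M$, and equality in \eqref{eq:main} implies that $P(L_S)\perp L_{G\setminus S}$.
\end{prop}

\begin{proof}
The maps $A\mapsto A\rho$ and $A\mapsto\tau A$ are commuting orthogonal projections on $\M$, and $P$ is the orthogonal projection onto the sum of their ranges. Since every $g\in G$ is unitary,
\begin{equation}\label{eq:length}
  \|P(g)\|^2=\|g\rho\|^2+\|\tau g\|^2-\|\tau g\rho\|^2=1+k-|\tau gx|^2.
\end{equation}

We claim that $R=P(L_S)$ has dimension at most $r(S)$. Let $A\in L_S$ satisfy $Ax=0$, so that $A\rho=0$. By Lemma \ref{lem:perturbation}, the range of $A$ is orthogonal to $U$. For $u\in U$, $a\in\D$ and $v\in V$ we then get
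\begin{equation*}
  \inner{ua}{Av}=\re(\bar a\,u^*Av)=\inner{u}{A(v\bar a)}=0.
\end{equation*}
Hence $\tau A=0$, and so $P(A)=0$. This shows that the restriction of $P$ to $L_S$ factors through the map $A\mapsto Ax$, whose range has dimension $r(S)$. The claim follows.

As $R$ lies in the range of $P$, we have $P_R=P_RP$. For $g\in S$ we have $P(g)\in R$, and therefore $P_Rg=P(g)$. Lemma \ref{lem:schur} now gives
\begin{equation*}
  \int_S\|P(g)\|^2\ d\mu(g)+\int_{G\setminus S}\|P_Rg\|^2\ d\mu(g)=\frac{\dim R}{n}\leq\frac{r(S)}{n},
\end{equation*}
and \eqref{eq:main} follows from \eqref{eq:length}. If equality holds in \eqref{eq:main}, the second integral vanishes. Its integrand is continuous and $G\setminus S$ is open, so $P_Rg=0$ for all $g\in G\setminus S$.
\end{proof}

\uncertainty

\begin{proof}
We pass to the matrix group of Section \ref{sec:matrices}, using Remark \ref{rem:projective} in the complex case. In both cases $\D=\K$ and $n=ed$. Let $x$ be generic, and assume without loss of generality that $|x|=1$. By property (a), the set $\{g:gx\in E\}$ contains some $S\in\mathcal{S}$ of the same measure. Since $L_Sx\subset E$ and $E$ has real dimension $er$, we get $r(S)\leq er$.

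Apply Proposition \ref{prop:main} with $U=E^\perp$. Then $k=d-r$ and $\tau gx=0$ for $g\in S$, so
\begin{equation*}
  (d-r+1)\mu(S)\leq\frac{er}{ed}=\frac rd.
\end{equation*}
For the last statement, let $E=\{v\in\K^d:f^*v=0\}$ and $r=d-1$.
\end{proof}

\begin{exmp}[Pauli matrices]\label{exmp:pauli}
Let $d=2^m$, and consider the operators
\begin{equation*}
  W(a,b)x(t)=(-1)^{b\cdot t}x(t+a)\quad\text{ for } a,b,t\in\Z_2^m.
\end{equation*}
They form an irreducible projective representation of $\Z_2^{2m}$ on $\C^d$, and the real matrices $\pm W(a,b)$ form an absolutely irreducible group. We have $W(a,b)^T=(-1)^{a\cdot b}W(a,b)$, so $d(d-1)/2$ of the $d^2$ matrices are skew-symmetric. For these, $x^TW(a,b)x=0$. Whatever the non-zero window $x$, the hyperplane $\{v:x^Tv=0\}$ thus contains at least the fraction $(d-1)/(2d)$ of its orbit. The bound for hyperplanes in Theorem \ref{thm:uncertainty} is therefore sharp over both fields.
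\end{exmp}

Proposition \ref{prop:main} also bounds real hyperplanes in representations of any type.

\begin{prop}\label{prop:alltypes}
Let $G$ be as in Section \ref{sec:matrices}, let $x$ be generic and $u\neq0$. Then
\begin{equation*}
  \mu\{g\in G:\inner{u}{gx}=0\}\leq\frac12+\frac{e-2}{2n}.
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $|x|=|u|=1$. By property (a) it suffices to bound $\mu(S)$ when $S\in\mathcal{S}$ and $u\perp L_Sx$. Then $r(S)\leq n-1$, and $u^*gx$ is purely imaginary for $g\in S$. Proposition \ref{prop:main} with $U=\{u\}$ gives
\begin{equation}\label{eq:first}
  2\mu(S)-\int_S|\im(u^*gx)|^2\ d\mu(g)\leq\frac{r(S)}{n}\leq\frac{n-1}{n}.
\end{equation}
The $e-1$ imaginary coordinates of $u^*gx$ are the numbers $(uax^*,g)$, where $a$ runs through the standard imaginary units of $\D$. Since $\|uax^*\|=1$, Lemma \ref{lem:schur} gives
\begin{equation}\label{eq:second}
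  \int_S|\im(u^*gx)|^2\ d\mu(g)\leq\int_G|\im(u^*gx)|^2\ d\mu(g)=\frac{e-1}{n}.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} completes the proof.
\end{proof}

\subsection{Consequences for localization operators and Gabor frames}
Given a measurable set $\Omega\subset G$, the \textit{localization operator} with window $x$ is
\begin{equation*}
  \mathcal{A}^x_\Omega=\int_\Omega\pi(g)xx^*\pi(g)^*\ d\mu(g).
\end{equation*}
For a generic window its rank can be estimated from the measure of $\Omega$ alone.

\begin{cor}
Let $\pi$ be as in Theorem \ref{thm:uncertainty}. For almost every $x$ and every measurable $\Omega\subset G$,
\begin{equation*}
  \operatorname{rank}\mathcal{A}^x_\Omega\geq\frac{d(d+1)\mu(\Omega)}{d\mu(\Omega)+1}.
\end{equation*}
In particular, $\mathcal{A}^x_\Omega$ is invertible whenever $\mu(\Omega)>(d-1)/(2d)$.
\end{cor}

\begin{proof}
Let $E$ be the range of $\mathcal{A}^x_\Omega$ and $r$ its dimension over $\K$. If $f\perp E$, then $\int_\Omega|V_xf|^2\ d\mu=0$. Hence $\pi(g)x\in E$ for almost every $g\in\Omega$, and $d(d-r+1)\mu(\Omega)\leq r$. This follows from Theorem \ref{thm:uncertainty} if $r<d$, and is trivial if $r=d$. Solving for $r$ gives the estimate, whose right-hand side exceeds $d-1$ when $\mu(\Omega)>(d-1)/(2d)$.
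\end{proof}

Now let $\Lambda$ be a finite abelian group of order $N$. The time-frequency shifts form an irreducible projective representation of $\Lambda\times\widehat\Lambda$ on $\C^N$, and $V_xf$ is the short-time Fourier transform. Theorem \ref{thm:uncertainty} and Example \ref{exmp:pauli} give the following statement.

\begin{cor}
For almost every window $x\in\C^N$ and every $f\neq0$, at least $N(N+1)/2$ of the $N^2$ values of $V_xf$ are non-zero. For $\Lambda=\Z_2^m$ no window gives a larger bound.
\end{cor}

\begin{rem}
The size of the support of $V_xf$ was studied by Krahmer, Pfander and Rashkov \cite{Krahmer}. The best bound valid for all non-zero windows is $N$. For cyclic groups and generic windows, the full spark property gives the stronger bound $N^2-N+1$ \cite{Lawrence,Malikiosis:2015}.
\end{rem}

\section{Sign retrieval for irreducible representations}

\subsection{Absolutely irreducible representations}
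For orthogonal representations of compact groups, the next theorem is immediate from Theorem \ref{thm:uncertainty} and the complement property. The general case follows from the complex version of Theorem \ref{thm:uncertainty} by Weyl's unitary trick. We use that a complex linear algebraic group with trivial unipotent radical, connected or not, has a Zariski dense compact subgroup \cite[Ch.~5]{Onishchik}.

\signretrieval

\begin{proof}
Let $H$ be the Zariski closure of $\pi(G)$ in $GL(d,\C)$. It acts irreducibly on $\C^d$. The vectors fixed by its unipotent radical form an $H$-invariant subspace, which is non-zero by Kolchin's theorem. So the unipotent radical is trivial, and $H$ has a Zariski dense compact subgroup $K$. This subgroup is irreducible, and unitary for a suitable inner product. By Theorem \ref{thm:uncertainty} there is $x_0\in\C^d$ such that $Kx_0$ is not contained in the union of two proper complex subspaces.

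Let $J$ be a set of connected components of $H$, let $J^c$ consist of the remaining ones, and let $\mathcal{L}_J$ be the complex span of the matrices in the components belonging to $J$. Since $Kx_0\subset\mathcal{L}_Jx_0\cup\mathcal{L}_{J^c}x_0$, the condition
\begin{equation}\label{eq:alternative}
  \mathcal{L}_Jx=\C^d\quad\text{ or }\quad\mathcal{L}_{J^c}x=\C^d
\end{equation}
holds for $x=x_0$. It then holds wherever a certain $d\times d$ determinant is non-zero. This determinant is a non-zero complex polynomial in $x$, so it is non-zero at almost every $x\in\R^d$. There are finitely many sets $J$, hence almost every $x\in\R^d$ satisfies \eqref{eq:alternative} for all of them.

Fix such an $x$, let $f,h$ be as in the statement, and put $u=f-h$ and $v=f+h$. The polynomial $A\mapsto(u^TAx)(v^TAx)$ vanishes on $\pi(G)$, hence on $H$. Every component of $H$ is an irreducible variety, so one of the two factors vanishes on it. Let $J$ be the set of components on which the first factor vanishes. Then $u^T\mathcal{L}_Jx=\{0\}$ and $v^T\mathcal{L}_{J^c}x=\{0\}$, and \eqref{eq:alternative} implies that $u=0$ or $v=0$.
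\end{proof}

\begin{rem}
\begin{enumerate}
  \item For an absolutely irreducible orthogonal representation of a compact group, two hyperplanes contain at most the fraction $1-1/d$ of a generic orbit. Sign retrieval therefore survives the loss of any set of measurements of measure less than $1/d$.
  \item The theorem covers all irreducible real representations of the symmetric groups, and the reflection representations of the irreducible finite Coxeter groups. It also covers the action of any doubly transitive permutation group on the real vectors with sum zero, of which the representation in \cite{Bartusel} is a special case.
\end{enumerate}
\end{rem}

\subsection{Representations of complex type}\label{sec:complextype}
For $e=2$, Proposition \ref{prop:alltypes} allows a hyperplane to contain exactly half of a generic orbit. If sign retrieval fails, all the inequalities in its proof must be equalities, and this turns out to determine the group.

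\complextype

\begin{proof}
We use the notation of Section \ref{sec:matrices}, so $V=\C^q$ and $G$ is a group of unitary matrices. Clearly $(ii)$ implies $(i)$.

Assume that $(iii)$ fails. Then $g^*=\pm g$ for all $g\in G$, so $x^*gx$ is always real or purely imaginary. For $x\neq0$ this says that $Gx$ lies in the union of the real hyperplanes $(ix)^\perp$ and $x^\perp$. By the complement property no window does sign retrieval. Hence $(i)$ implies $(iii)$.

To prove that $(iii)$ implies $(ii)$, we assume that some generic window fails to do sign retrieval, and show that $g^2=\pm I$ for all $g\in G$. If $q=1$, then $G$ is a group of rotations of the plane with a non-zero orbit contained in two lines. Its image modulo $\pm1$ then has at most two elements, and we are done. From now on let $q\geq2$.

\smallskip
\textit{Step 1: an orthogonal splitting of $\M$.} By the complement property and property (b), there is a partition $G=S_1\cup S_2$ into members of $\mathcal{S}$ with $r(S_1)<n$ and $r(S_2)<n$. Proposition \ref{prop:alltypes} gives $\mu(S_j)\leq1/2$, so both measures equal $1/2$. Write $L_j=L_{S_j}$, and note that $L_1+L_2=\M$.

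Let $x$ be any generic unit vector, and pick a unit vector $u\perp L_1x$. Let $P$ be the projection \eqref{eq:projection} with $\rho=xx^*$ and $\tau=uu^*$. Since $\mu(S_1)=1/2$, equality holds throughout \eqref{eq:first} and \eqref{eq:second} for $S=S_1$. By Proposition \ref{prop:main} and the symmetry of $P$, equality in \eqref{eq:first} gives
\begin{equation}\label{eq:split}
  P(L_1)\perp L_2,\qquad P(L_2)\perp L_1.
\end{equation}
Equality in \eqref{eq:second} gives $\im(u^*gx)=0$ for all $g\in S_2$. By \eqref{eq:coefficient} we thus have
\begin{equation}\label{eq:rankone}
  ux^*\in L_1^\perp,\qquad iux^*\in L_2^\perp.
\end{equation}

The range of $P$ is $P(L_1)+P(L_2)$, which lies in $L_1^\perp+L_2^\perp$ by \eqref{eq:split}. It contains $wx^*$ for every $w\in V$. The generic unit vectors span $V$, so it follows that $L_1^\perp+L_2^\perp=\M$. Moreover, if $A\in L_1^\perp$ and $B\in L_2^\perp$, then $(A,g)(B,g)=0$ for all $g\in G$, and $A\perp B$ by Lemma \ref{lem:schur}. We conclude that
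\begin{equation}\label{eq:orthogonal}
  L_1^\perp=L_2,\qquad L_2^\perp=L_1.
\end{equation}

\smallskip
\textit{Step 2: identification of the summands.} Let $\Herm$ be the real space of Hermitian $q\times q$ matrices. Choose generic unit vectors $x_a$ for $1\leq a\leq q^2$ such that the matrices $x_ax_a^*$ form a basis of $\Herm$, and such that
\begin{equation*}
  \Delta_{abc}=(x_c^*x_b)(x_b^*x_a)(x_a^*x_c)\notin\R\quad\text{ for distinct } a,b,c.
\end{equation*}
This is possible because, before normalization, each requirement only excludes the zeros of a non-zero real polynomial. For the last requirement, consider the vectors $e_1$, $e_1+e_2$ and $e_1+ie_2$ formed from the standard basis. Note that all the numbers $x_a^*x_b$ are non-zero.

Let $u_a$ and $P_a$ be associated with $x_a$ as in Step 1, and put $A_a=u_ax_a^*$. By \eqref{eq:rankone} and \eqref{eq:orthogonal},
\begin{equation}\label{eq:membership}
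  A_a\in L_2,\qquad iA_a\in L_1.
\end{equation}
Hence $A_b\perp iA_a$, which means that $\tr(A_a^*A_b)=(u_a^*u_b)\overline{(x_a^*x_b)}$ is real. We may therefore write
\begin{equation*}
  u_a^*u_b=t_{ab}\,x_a^*x_b\quad\text{ with } t_{ab}=t_{ba}\in\R.
\end{equation*}
In the same way, \eqref{eq:split} and \eqref{eq:membership} show that $\tr(A_c^*P_a(A_b))$ is real. By \eqref{eq:projection} this number equals
\begin{align*}
  &(u_c^*u_b)(x_b^*x_a)(x_a^*x_c)+(u_c^*u_a)(u_a^*u_b)(x_b^*x_c)-(u_c^*u_a)(u_a^*u_b)(x_b^*x_a)(x_a^*x_c)\\
  &\qquad=t_{bc}\Delta_{abc}+t_{ab}t_{ac}\overline{\Delta_{abc}}-t_{ab}t_{ac}|x_a^*x_b|^2|x_a^*x_c|^2.
\end{align*}
Taking imaginary parts, we find that
\begin{equation}\label{eq:triple}
  t_{bc}=t_{ab}t_{ac}\quad\text{ for distinct } a,b,c.
\end{equation}

Since $q^2>q$, the unit vectors $u_a$ cannot satisfy $u_a^*u_b=0$ for all $a\neq b$. Fix $a\neq b$ with $t_{ab}\neq0$. For any other index $c$, the relation $t_{ab}=t_{ca}t_{cb}$ shows that $t_{ac}\neq0$, and then \eqref{eq:triple} shows that none of the numbers $t_{cc'}$ vanishes. For any distinct $a,b,c$ we now get $t_{bc}=t_{ab}t_{ac}=t_{ab}^2t_{bc}$, so $t_{ab}=\pm1$.

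Replace $u_b$ by $t_{1b}u_b$ for $b\neq1$. This preserves \eqref{eq:membership}, and by \eqref{eq:triple} it makes all $t_{ab}$ equal to $1$. The families $(x_a)$ and $(u_a)$ then have the same complex Gram matrix, so $u_a=Qx_a$ for some unitary matrix $Q$. By \eqref{eq:membership} we get $Q\,\Herm\subset L_2$ and $iQ\,\Herm\subset L_1$. The spaces on the left add up to $\M$, so \eqref{eq:orthogonal} implies that
\begin{equation*}
  L_2=Q\,\Herm,\qquad L_1=iQ\,\Herm.
\end{equation*}

\smallskip
\textit{Step 3: the structure of $G$.} Every $g\in G$ belongs to $L_1$ or to $L_2$. So the unitary matrix $Q^*g$ is Hermitian or skew-Hermitian, and $(Q^*g)^2=\pm I$. The case $g=I$ gives $Q^*=\pm Q$, and therefore
\begin{equation}\label{eq:inversion}
  Q^*gQ=\pm g^{-1}\quad\text{ for all } g\in G,
\end{equation}
with a sign depending on $g$. Applying \eqref{eq:inversion} to $g$, $h$ and $gh$ shows that $gh=\pm hg$ for all $g,h\in G$. Hence $g^2$ commutes with $\M$, so $g^2=zI$ for some $z\in\C$. Now \eqref{eq:inversion} reads $Q^*gQ=\pm z^{-1}g$. Conjugating once more and using $Q^2=\pm I$, we get $g=z^{-2}g$. Thus $z=\pm1$, as we wanted to show.
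\end{proof}

\begin{rem}
The groups for which $(iii)$ fails are familiar. Such a group is finite and abelian modulo $\pm I$, so each non-central element anticommutes with some other element and has trace zero. Since the type is complex, the character of $G$ on $\C^q$ is not real, and the centre must be $\{\pm I,\pm iI\}$. By the finite Stone--von Neumann theorem, $G$ is conjugate to the \textit{Pauli group} generated by $iI$ and the matrices $W(a,b)$ of Example \ref{exmp:pauli}, for some $m\geq0$. The case $m=0$ is the example from the introduction.
\end{rem}

\subsection{Counterexample to a quaternionic version of Theorem \ref{thm:complextype}}
For $e=4$ the bound in Proposition \ref{prop:alltypes} is $1/2+1/n$, so the failure of sign retrieval no longer forces equality. It is still true that sign retrieval fails if $g^2=\pm I$ for all $g$, by the same proof. The converse is false.

\begin{exmp}
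Let $m\geq2$, and let $G$ be the group generated by the quaternions $\exp(\pi i/m)$ and $j$, acting on $\HH=\R^4$ by left multiplication. This representation is irreducible of quaternionic type. Every orbit $Gx$ is contained in $\C x\cup j\C x$, so no window does sign retrieval. For $m\geq3$, the square of $\exp(\pi i/m)$ is different from $\pm1$. For $m=2$, a non-zero orbit consists of an orthogonal basis and its negative. A hyperplane can contain three quarters of it, so the bound in Proposition \ref{prop:alltypes} is attained.
\end{exmp}

\section{Phase retrieval up to finitely many ambiguities}

We end by returning to complex representations. We need two facts from projective geometry, see \cite{Harris,Fulton}. The complex $d\times d$ matrices of rank one form a projective variety of degree $\binom{2d-2}{d-1}$, the Segre variety. By B\'ezout's inequality, a finite intersection of this variety with a linear subspace has at most that many points.

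\finiteambiguity

\begin{proof}
Let $x$ have the property in Theorem \ref{thm:uncertainty}. To a matrix $A\in M_d(\C)$ we associate the function
\begin{equation*}
  \Phi(A)(g)=(\pi(g)x)^*A\,\pi(g)x\quad\text{ for } g\in G.
\end{equation*}
The map $\Phi$ is complex linear, $\Phi(ff^*)=|V_xf|^2$, and $|\Phi(uv^*)|=|V_xu|\,|V_xv|$. If $u,v\neq0$, each of the last two factors is non-zero on a set of measure greater than $1/2$. Hence the kernel of $\Phi$ contains no matrix of rank one. This settles the case $f=0$.

For $f\neq0$, pick $g_0$ with $\Phi(ff^*)(g_0)\neq0$. Let $Y$ consist of the points $[A]$ of the Segre variety for which $\Phi(A)$ is a multiple of $\Phi(ff^*)$. Then $Y$ is the intersection of the Segre variety with a linear subspace. The multiple is never zero, so $Y$ does not meet the hyperplane $\Phi(A)(g_0)=0$. A complex projective variety that misses a hyperplane is finite, and hence $Y$ has at most $\binom{2d-2}{d-1}$ points.

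Every solution $h$ of $|V_xh|=|V_xf|$ gives a point $[hh^*]\in Y$. If two solutions give the same point, then one is a scalar multiple of the other, and the equation forces this scalar to have modulus one.
\end{proof}

\end{document}
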